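\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ddet}{\mathrm{det}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Imm}{\mathrm{Im}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\RRe}{\mathrm{Re}\,}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Lh}{{\mathcal L}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\eb}{\mathfrak{b}}
\newcommand{\ec}{\mathfrak{c}}
\newcommand{\ef}{\mathfrak{f}}
\newcommand{\ek}{\mathfrak{k}}
\newcommand{\oH}{\bar{H}}
\newcommand{\tei}{\, | \,}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
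\newenvironment{proof}{\noindent{\bf Proof}\ }{\mbox{}\hspace*{\fill}$\Box$\par\medskip}
\begin{document}
\title{The dynamical analogue of Lichtenbaum's conjectures without analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lichtenbaum's conjectures express the order and the leading coefficient of a Hasse--Weil zeta function at $s=0$ through Weil-\'etale cohomology. In \cite{D1} Deninger obtained the corresponding formulas for a closed manifold with a codimension one foliation and a transversal isometric flow, on the assumption that certain regularized determinants exist. His proof starts from the leafwise Hodge theory of \'Alvarez L\'opez and Kordyukov \cite{AK}. A heat trace computation identifies the leading coefficient with the inverse of analytic torsion, and the Cheeger--M\"uller theorem converts this into Reidemeister torsion. The survey \cite{D2} takes the same route, and we know of no other proof.

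In this note we prove the theorem without any of these tools. The idea is to keep the flow and to change the foliation. The zeta function depends only on the indices of certain Fredholm operators, and a change of foliation perturbs these operators compactly. Lichtenbaum's determinant does not change either, because it can be computed from contraction with the vector field of the flow. We may therefore replace the foliation by a fibration over a circle, where the formulas follow from the Wang sequence. From analysis we need only the basic theory of elliptic operators on closed manifolds and Poisson summation.

The fibred case is essentially known. The relation between zeta functions and torsion for mapping tori is due to Milnor \cite{Mi}, see also Fried \cite{Fr}. Our calculation with integral cohomology is modelled on those of Tate \cite{Ta} and Lichtenbaum \cite{Li} over finite fields, and the regularized determinants of a fibration were worked out by Kim \cite{K1}. The passage from a closed one-form to a fibration is Tischler's \cite{Ti}. Changes of the one-form which keep the flow fixed occur in cosymplectic geometry \cite{BG}. Our Fredholm operators are the isotypical parts of a transversally elliptic operator as in Atiyah's theory \cite{At}, and the elliptic operator by which we control them is the one used by Deninger and Singhof \cite{DS}. What we add is the reduction of the general case, dense leaves included, to the fibred one.

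The proof occupies sections \ref{s:2}--\ref{s:4}. It needs no orientations and no condition on the dimension. It also shows that the alternating product of the determinants can always be regularized as a whole. In section \ref{s:5}, which is not used for the theorem, we show that each determinant exists on its own. For determinant formulas on $3$-manifolds with non-degenerate closed orbits see \cite{K2} and \cite{AKM}.

\section{Determinants of acyclic complexes} \label{s:2}

For bases $\ea,\eb$ of a finite dimensional real vector space let $[\eb/\ea]$ be the absolute value of the determinant of the matrix expressing $\eb$ in terms of $\ea$. Let $(V^{\bullet},D)$ be a finite dimensional acyclic complex with bases $\eb^i$. Choose families $\ec^i$ in $V^i$ such that $D\ec^i$ is a basis of $DV^i$. The determinant in Lichtenbaum's conjectures is the number
\[
\det(V^{\bullet},D,\eb^{\bullet})=\prod_i\,[\eb^i/(D\ec^{i-1},\ec^i)]^{(-1)^i}\;,
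\]
which does not depend on the $\ec^i$. As is familiar from the theory of torsion, it is determined by a contraction of the complex:

\begin{prop} \label{p:contr}
Let $V^{\bullet}$ be a finite dimensional graded vector space with bases $\eb^i$ and a map $\iota$ of degree $-1$ with $\iota^2=0$. Every differential $D$ with $D\iota+\iota D=\id$ is acyclic, and $\det(V^{\bullet},D,\eb^{\bullet})$ is the same for all such $D$.
\end{prop}

\begin{proof}
Acyclicity is clear. Let $B^i$ be the kernel of $\iota$ on $V^i$. We have $\iota V^i\subset B^{i-1}$, and $\iota D=\id$ on $B^{\bullet}$. Hence $D$ is injective on $B^{\bullet}$ and $V^i=DB^{i-1}\oplus B^i$. For $\ec^i$ we may thus take a basis of $B^i$. If $D'$ is a second such differential then $\iota(D-D')=0$ on $B^{i-1}$, so that $D\ec^{i-1}\equiv D'\ec^{i-1}$ modulo $B^i$. Therefore $[(D\ec^{i-1},\ec^i)/(D'\ec^{i-1},\ec^i)]=1$.
\end{proof}

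For a finitely generated abelian group $A$ and a basis $\eb$ of $A_{\R}=A\otimes\R$ put
\[
v_A(\eb)=|A_{\tors}|\,[\eb/\ef]\;,
\]
where $\ef$ is any basis of $A/\tors$. If $V^i=A^i_{\R}$ in the acyclic complex above, the definitions give
\begin{equation} \label{eq:vol}
\prod_i|A^i_{\tors}|^{(-1)^i}\big/\det(V^{\bullet},D,\ef^{\bullet})=\prod_i v_{A^i}(D\ec^{i-1},\ec^i)^{(-1)^i}\;.
\end{equation}
For an exact sequence $0\to A'\to A\xrightarrow{\pi}A''\to0$, a basis $\ea$ of $A'_{\R}$ and a family $\eb$ in $A_{\R}$ lifting a basis of $A''_{\R}$ we have
\begin{equation} \label{eq:mult}
v_A(\ea,\eb)=v_{A'}(\ea)\,v_{A''}(\pi\eb)\;.
\end{equation}
Indeed, the quotient of the two sides is independent of $\ea$ and $\eb$, so we may assume that they come from elements of $A'$ and $A$. Each of the three numbers is then the index of the subgroup generated by the elements in question, and these indices multiply by the snake lemma.

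\begin{prop} \label{p:lead}
Let $\sigma$ be an automorphism of $A$ which preserves a scalar product on $A_{\R}$. Let $K$ and $C$ be the kernel and cokernel of $1-\sigma$ on $A$. Then the natural map $\kappa:K_{\R}\to C_{\R}$ is an isomorphism, and for $l>0$ and any basis $\ek$ of $K_{\R}$ we have
\[
\det(1-e^{-ls}\sigma\tei A_{\R})=\frac{v_C(l\kappa\ek)}{v_K(\ek)}\,s^{\rk K}\,(1+O(s))\quad\mbox{as }s\to0\;.
\]
\end{prop}

\begin{proof}
Set $I=(1-\sigma)A$. Since $\sigma$ is orthogonal, $A_{\R}=K_{\R}\oplus I_{\R}$ and $\delta=\det(1-\sigma\tei I_{\R})$ is positive. So $\kappa$ is an isomorphism and the leading term on the left is $\delta\,(ls)^{\rk K}$. Let $\eb$ be a basis of $I_{\R}$. Applying \eqref{eq:mult} to $0\to K\to A\xrightarrow{1-\sigma}I\to0$ and to $0\to I\to A\to C\to0$ we get
\[
v_K(\ek)\,\delta\,v_I(\eb)=v_A(\ek,\eb)=v_I(\eb)\,v_C(\kappa\ek)\;.
\]
Hence $\delta\,l^{\rk K}=v_C(l\kappa\ek)/v_K(\ek)$.
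\end{proof}

\section{Isometric flows and cross sections} \label{s:3}

Let $X$ be a closed smooth manifold with a foliation $\Fh$ of codimension one. Let $\phi^t$ be a smooth flow which is everywhere transversal to $\Fh$, permutes the leaves and preserves a metric $g_{\Fh}$ on $T\Fh$. We write $Y$ for its vector field, $\iota$ for contraction with $Y$, and $\theta=d\iota+\iota d$ for the generator of $\phi^{t*}$ on forms.

Call a real one-form $\omega$ {\em admissible} if $d\omega=0$ and $\iota\omega=1$. Such a form is invariant under the flow. The basic example is the form $\omega_{\phi}$ with kernel $T\Fh$ and $\iota\omega_{\phi}=1$. It is invariant by our assumptions, so that $\iota d\omega_{\phi}=0$, and applying $\iota$ to the integrability condition $\omega_{\phi}\wedge d\omega_{\phi}=0$ shows that it is closed. We fix the invariant metric $g=g_{\Fh}\oplus\omega_{\phi}^2$ on $TX=T\Fh\oplus\R Y$. It will stay the same when the admissible form varies.

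\begin{remark} \label{r:hodge} \em
Let $S$ be an operator of degree zero on the forms of a closed Riemannian manifold which commutes with $d$ and $d^*$. Then it commutes with the harmonic projection and with Green's operator. Hence the subcomplex $\Ker(S-\lambda)$ has closed spaces of coboundaries, and its cohomology is the $\lambda$-eigenspace of $S$ on de Rham cohomology.
\end{remark}

The remark applies to $S=\theta$, which is zero on cohomology. Thus $H^{\bullet}(X,\R)$ is the cohomology of the invariant forms. On these $\iota$ anticommutes with $d$, and so it induces an operator $\iota$ on $H^{\bullet}(X,\R)$ with $\iota^2=0$. For admissible $\omega$ set $D_{\omega}h=[\omega]\cup h$. The Leibniz rule gives
\begin{equation} \label{eq:contr}
D_{\omega}\iota+\iota D_{\omega}=\id\quad\mbox{on }H^{\bullet}(X,\R)\;.
\end{equation}

\begin{constr} \label{c:fib} \em
Let $X$ be connected. The linear form $\iota:H^1(X,\R)\to H^0(X,\R)=\R$ takes the value $1$ on $[\omega_{\phi}]$. Hence it is positive on some integral class $u$, say $\iota u=1/l$. An invariant closed form $\eta$ representing $lu$ is admissible and has periods in $l\Z$. Integrating it we obtain a map $p:X\to\R/l\Z$ with $p(\phi^tx)=p(x)+t$. The fibre $M=p^{-1}(0)$ is a closed manifold and $\sigma=\phi^l|_M$ is an isometry of $M$. The map $(m,t)\mapsto\phi^t(m)$ identifies $X$ with the mapping torus
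\[
M\times\R\,\big/\,(m,t+l)\sim(\sigma m,t)\;,
\]
and under this identification $Y=\partial/\partial t$ and $\eta=dt$.
\end{constr}

\section{The analogue of Lichtenbaum's conjectures} \label{s:4}

Let $\Ah^{\bullet}(X)$ denote the smooth complex valued forms, and put
\[
\Eh^{\bullet}=\{a\in\Ah^{\bullet}(X)\tei\iota a=0\}\;,\qquad\Eh^{\bullet}_{\rho}=\{a\in\Eh^{\bullet}\tei\theta a=\rho a\}\;.
\]
For every admissible $\omega$, restriction identifies $\Eh^{\bullet}$ with the forms along the leaves of the foliation $\Ker\omega$. The leafwise differential becomes
\[
d_{\omega}a=da-\omega\wedge\theta a\;,
\]
since this form lies in $\Eh^{\bullet}$ and agrees with $da$ on $\Ker\omega$. In this way the leafwise complexes of all our foliations live on the same space. Their reduced cohomology is $\oH^{\bullet}_{\omega}=\Ker d_{\omega}/\overline{\Imm d_{\omega}}$, with the closure taken in the smooth topology. For $\omega=\omega_{\phi}$ this is the complexification of the space $\oH^{\bullet}_{\Fh}(X)$ of \cite{D1}. Let $m^i_{\omega}(\rho)$ be the multiplicity of $\rho$ as an eigenvalue of $\theta$ on $\oH^i_{\omega}$.

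\begin{prop} \label{p:spec}
The operator $\theta$ on $\oH^i_{\omega}$ is skew symmetric for a suitable scalar product and its eigenvectors span a dense subspace. The $\rho$-eigenspace is the $i$-th reduced cohomology of $(\Eh^{\bullet}_{\rho},d_{\omega})$. The sum $\sum_{|\rho|\le R}m^i_{\omega}(\rho)$ is finite and grows at most polynomially in $R$.
\end{prop}

\begin{proof}
Let $d_{\omega}^*$ be the formal adjoint of $d_{\omega}$ on $\Eh^{\bullet}$, and set
\[
T=T_{\omega}=d_{\omega}+d^*_{\omega}\;,\qquad L=T^2-\theta^2\;.
\]
As $\theta$ is skew symmetric and commutes with $d_{\omega}$, the operator $L$ is symmetric and commutes with $\theta$, $d_{\omega}$ and $d^*_{\omega}$. It preserves degrees. Its principal symbol at a covector $\alpha\neq0$ is the scalar $|\alpha-\alpha(Y)\omega|^2+\alpha(Y)^2>0$, so $L$ is elliptic. Hence its eigenspaces are finite dimensional, and eigenfunction expansions of smooth forms converge unconditionally in the smooth topology.

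Splitting the eigenspaces of $L$ under $\theta$, we obtain mutually orthogonal finite dimensional subcomplexes $U$, stable under $d_{\omega}^*$, on which $\theta$ and $T^2=d_{\omega}d^*_{\omega}+d^*_{\omega}d_{\omega}$ are scalars. If $T^2\neq0$ on $U$ then $U$ is acyclic. Otherwise $d_{\omega}$ and $d^*_{\omega}$ vanish on $U$. So every $d_{\omega}$-closed form is the sum of an element of $\Ker T$ and a convergent series of $d_{\omega}$-exact forms, while $\Ker T$ is orthogonal to $\overline{\Imm d_{\omega}}$. This shows that $\oH^{\bullet}_{\omega}=\Ker T$. Using only the $U$ contained in $\Eh_{\rho}^{\bullet}$, we see likewise that the reduced cohomology of $\Eh^{\bullet}_{\rho}$ is $\Ker T\cap\Eh^{\bullet}_{\rho}$. On this space $L=|\rho|^2$, so the last assertion follows from Weyl's bound for the eigenvalues of $L$.
\end{proof}

For $\RRe s>0$ and $\RRe z$ large we can now form the absolutely convergent series
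\[
\xi_i(s,z)=\sum_{\rho}m^i_{\omega_{\phi}}(\rho)\,(s-\rho)^{-z}\;,\qquad\xi(s,z)=\sum_i(-1)^i\xi_i(s,z)\;,
\]
with the principal branch of the power. If $\xi_i$ continues holomorphically to $z=0$, one sets $\ddet_{\infty}(s-\theta\tei\oH^i_{\Fh}(X))=\exp(-\partial_z\xi_i(s,0))$. In \cite{D1} these determinants are assumed to exist and to be entire in $s$, and the zeta function is
\[
\zeta_R(s)=\prod_i\ddet_{\infty}(s-\theta\tei\oH^i_{\Fh}(X))^{(-1)^{i+1}}\;.
\]
Under that assumption $\zeta_R$ is the meromorphic function determined by
\begin{equation} \label{eq:def}
\zeta_R(s)=\exp\partial_z\xi(s,0)\quad\mbox{for }\RRe s>0\;.
\end{equation}
We take \eqref{eq:def} as the definition, since it only requires the continuation of $\xi$. The following result therefore contains the Conditional Theorem of \cite{D1}.

\begin{theorem} \label{t:main}
Let $(X,\Fh,\phi^t)$ be as in section \ref{s:3}, and let $D$ be cup product with $\psi=[\omega_{\phi}]$. Then $\xi(s,z)$ extends to an entire function of $z$, the function $\zeta_R(s)$ extends meromorphically to $\C$, and:\\[0.2cm]
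{\bf a} The complex $(H^{\bullet}(X,\R),D)$ is acyclic.\\[0.2cm]
{\bf b} $\ord_{s=0}\zeta_R(s)=\sum_i(-1)^i\,i\,\rk H^i(X,\Z)$.\\[0.2cm]
{\bf c} If $\ef^i$ is a basis of $H^i(X,\Z)/\tors$, the leading coefficient of $\zeta_R$ at $s=0$ is
\[
\zeta^*_R(0)=\prod_i|H^i(X,\Z)_{\tors}|^{(-1)^i}\big/\det(H^{\bullet}(X,\R),D,\ef^{\bullet})\;.
\]
\end{theorem}

\begin{proof}
All assertions are compatible with disjoint unions. So let $X$ be connected and take $u,l,\eta,M,\sigma$ from construction \ref{c:fib}. By \eqref{eq:contr} and proposition \ref{p:contr}, assertion {\bf a} holds and we may replace $D$ by $D_{\eta}$ in {\bf c}. The following claim allows the same replacement in the zeta function.

\medskip
\noindent{\bf Claim:} For $\rho\in\sqrt{-1}\,\R$ the number $\chi(\rho)=\sum_i(-1)^im^i_{\omega}(\rho)$ does not depend on the admissible form $\omega$.
\medskip

Let $W_k$ be the completion of $\Eh^{\bullet}_{\rho}$ in the Sobolev norm $\|\;\|_k$. It does not depend on $\omega$, and $W_1\to W_0$ is compact by Rellich's lemma. On $\Eh^{\bullet}_{\rho}$ we have $L=T_{\omega}^2+|\rho|^2$, so G\aa rding's inequality for $L$ gives $\|a\|_1\le\mathrm{const}\,(\|T_{\omega}a\|_0+\|a\|_0)$ there. Hence
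\[
T_{\omega}:W_1^{\mathrm{even}}\longrightarrow W_0^{\mathrm{odd}}
\]
has closed range. The space $W_0$ is the Hilbert sum of the subcomplexes $U\subset\Eh_{\rho}^{\bullet}$ from the previous proof, and on each of them $T_{\omega}$ is either zero or invertible. So kernel and cokernel are the even and odd parts of $\Ker T_{\omega}\cap\Eh^{\bullet}_{\rho}$, and the operator is Fredholm of index $\chi(\rho)$. If $\omega'$ is also admissible, then on $\Eh^{\bullet}_{\rho}$
\[
(d_{\omega}-d_{\omega'})\,a=\rho\,(\omega'-\omega)\wedge a\;.
\]
Thus $T_{\omega}-T_{\omega'}$ is bounded on $W_0$, hence compact from $W_1$ to $W_0$, and the two indices agree. This proves the claim.

We evaluate $\chi(\rho)$ with $\omega=\eta$. Pulled back to $M\times\R$, the elements of $\Eh_{\rho}^{\bullet}$ are exactly the forms $e^{\rho t}b$ with $b\in\Ah^{\bullet}(M)$ and $\sigma^*b=e^{l\rho}b$, and we have $d_{\eta}(e^{\rho t}b)=e^{\rho t}db$. By proposition \ref{p:spec} and remark \ref{r:hodge} for $S=\sigma^*$, the number $m^i_{\eta}(\rho)$ is the multiplicity of $e^{l\rho}$ as an eigenvalue of $\sigma^*$ on $H^i(M,\C)$. Note that $\sigma^*$ preserves the scalar product of harmonic forms, so it is diagonalizable with eigenvalues of modulus one. If $\lambda$ runs over these eigenvalues with their multiplicities, the claim gives
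\[
\xi(s,z)=\sum_{\rho}\chi(\rho)(s-\rho)^{-z}=\sum_i(-1)^i\sum_{\lambda\text{ on }H^i(M,\C)}\;\sum_{e^{l\rho}=\lambda}(s-\rho)^{-z}\;.
\]
For $\RRe w>0$ the function $t_+^{z-1}e^{-wt}$ has Fourier transform $\Gamma(z)(w+\sqrt{-1}\,y)^{-z}$. Poisson summation therefore yields Lipschitz's formula
\begin{equation} \label{eq:lip}
\sum_{e^{l\rho}=\lambda}(s-\rho)^{-z}=\frac{l^z}{\Gamma(z)}\sum_{k\ge1}k^{z-1}\lambda^ke^{-kls}\qquad(|\lambda|=1,\ \RRe s>0,\ \RRe z>1)\;.
\end{equation}
The right hand side is entire in $z$, with derivative $-\log(1-\lambda e^{-ls})$ at $z=0$. Hence $\xi$ is entire in $z$ and
\begin{equation} \label{eq:zeta}
\zeta_R(s)=\prod_i\det(1-e^{-ls}\sigma^*\tei H^i(M,\R))^{(-1)^{i+1}}\;,
\end{equation}
which is meromorphic on $\C$.

Let $K^i$ and $C^i$ be the kernel and cokernel of $1-\sigma^*$ on $H^i(M,\Z)$, and choose bases $\ek^i$ of $K^i_{\R}$. From \eqref{eq:zeta} and proposition \ref{p:lead} we get
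\begin{equation} \label{eq:lead}
\ord_{s=0}\zeta_R(s)=\sum_i(-1)^{i+1}\rk K^i\;,\qquad\zeta_R^*(0)=\prod_i\Big(\frac{v_{K^i}(\ek^i)}{v_{C^i}(l\kappa\ek^i)}\Big)^{(-1)^i}\;.
\end{equation}
The Wang sequence, i.e.\ the cohomology sequence of the pair $(X,M)$, breaks up into exact sequences
\begin{equation} \label{eq:wang}
0\longrightarrow C^{i-1}\xrightarrow{\;\partial\;}H^i(X,\Z)\xrightarrow{\;r\;}K^i\longrightarrow0\;,
\end{equation}
where $r$ is restriction to $M$. Thus $\rk H^i(X,\Z)=\rk K^{i-1}+\rk K^i$, and {\bf b} follows from \eqref{eq:lead}.

Over $\R$ the map $\partial$ sends the class of a closed form $b$ on $M$ to $\pm[\beta(t)\,dt\wedge b]$, where $\beta$ is a bump function on $(0,l)$ with integral one. Since $\beta(t)\,dt$ represents $u$, we have the usual relation $u\cup h=\pm\partial\kappa r(h)$. In other words $D_{\eta}=\pm l\,\partial\kappa r$. So if $\ec^i$ is a lift of $\ek^i$ to $H^i(X,\R)$, then $D_{\eta}\ec^i=\pm\partial(l\kappa\ek^i)$ is a basis of $D_{\eta}H^i(X,\R)$. Applying \eqref{eq:mult} to \eqref{eq:wang} we find
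\[
v_{H^i(X,\Z)}(D_{\eta}\ec^{i-1},\ec^i)=v_{C^{i-1}}(l\kappa\ek^{i-1})\,v_{K^i}(\ek^i)\;.
\]
Take the product with exponents $(-1)^i$. On the left we obtain the expression in {\bf c}, by \eqref{eq:vol}. On the right we obtain $\zeta^*_R(0)$, by \eqref{eq:lead}.
\end{proof}

\begin{remark} \em
In the example of \'Alvarez L\'opez given in \cite{D1}, the manifold is $N\times\R/\Z$ for a surface $N$ of genus two, the flow rotates the second factor, and the leaves are dense. Formula \eqref{eq:zeta} gives $\zeta_R(s)=(1-e^{-s})^2$. Here $\oH^0_{\omega_{\phi}}=\C$, whereas $\oH^0_{\eta}$ is infinite dimensional. So the single multiplicities $m^i_{\omega}(\rho)$ do depend on $\omega$.
\end{remark}

\section{The individual determinants} \label{s:5}

As a complement we show that the product defining $\zeta_R(s)$ in \cite{D1} always makes sense factor by factor. We use the Skolem--Mahler--Lech theorem \cite{Le}: for $c_j\in\C$ and $\lambda_j\in\C^*$, the set of $n\in\Z$ where a finite sum $\sum_jc_j\lambda_j^n$ vanishes is the union of a finite set and finitely many residue classes.

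\begin{prop}
Each $\ddet_{\infty}(s-\theta\tei\oH^i_{\Fh}(X))$ exists for $\RRe s>0$ and extends to an entire function of $s$.
\end{prop}

\begin{proof}
We may assume that $X$ is connected. Write $\omega=\omega_{\phi}$ and $m^i=m^i_{\omega}$. For $\rho\in\sqrt{-1}\,\R$ let $b^i(\rho)$ be the Betti numbers of the elliptic complex $\Ah^{\bullet}(X)$ with differential $\nabla=d-\rho\,\omega\wedge$. The closure of the flow in the isometry group of $X$ is a torus which preserves $\omega$. For $Z$ in its Lie algebra $\omega(Z)$ is constant, the Lie derivative $\Lh_Z$ commutes with $\nabla$ and $\nabla^*$, and
\[
\nabla\iota_Z+\iota_Z\nabla=\Lh_Z-\rho\,\omega(Z)\;.
\]
Hence $\Lh_Z$ acts on the $\nabla$-harmonic forms as the scalar $\rho\,\omega(Z)$.

First take $Z=Y$. As in remark \ref{r:hodge}, the cohomology of $\nabla$ is that of the subcomplex $\Ker(\theta-\rho)=\Eh^{\bullet}_{\rho}\oplus\omega\wedge\Eh^{\bullet-1}_{\rho}$, whose coboundaries are closed. On it $\nabla=d_{\omega}\oplus(-d_{\omega})$, and so
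\[
b^i(\rho)=m^i(\rho)+m^{i-1}(\rho)\;.
\]
Next take $Z$ with $\exp Z=\id$ and $c=\omega(Z)>0$. This is possible since the kernel of $\exp$ spans the Lie algebra and $\omega(Y)=1$. We see that $b^i(\rho)=0$ unless $\rho$ is one of the numbers $\rho_n=2\pi\sqrt{-1}\,n/c$ with $n\in\Z$.

The $b^i(\rho_n)$ can be computed from a triangulation of $X$ with coefficients in the local system of $\nabla$. The nonzero entries of the coboundary matrices have the form $\pm\exp(\rho_n\int_{\gamma}\omega)$ with paths $\gamma$ independent of $n$. By the Skolem--Mahler--Lech theorem applied to all minors, the ranks of these matrices agree with periodic functions of $n$ outside a finite set. The same follows for $b^i(\rho_n)$ and, by induction on $i$, for $m^i(\rho_n)$. Write $m^i(\rho_n)=\mu(n)+\varepsilon(n)$, where $\mu$ has period $q$ and $\varepsilon$ has finite support. Formula \eqref{eq:lip} with $l=c/q$ shows that $\xi_i$ is entire in $z$ and that
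\[
\ddet_{\infty}(s-\theta\tei\oH^i_{\Fh}(X))=\prod_{n=0}^{q-1}\big(1-e^{(\rho_n-s)c/q}\big)^{\mu(n)}\prod_{n\in\Z}(s-\rho_n)^{\varepsilon(n)}\;.
\]
This function is holomorphic away from the $\rho_n$ and has order $m^i(\rho_n)\ge0$ at $\rho_n$. Hence it is entire.
\end{proof}

\end{document}
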